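# Matching current fluctuations of stochastic pumps and nonequilibrium steady states to every finite order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which values of the current cumulants, up to any finite order, a stochastic pump can realize on a given network. If the network branches, then for any average densities and flows carrying a net current, the only constraints are a positive covariance and a positive excess entropy production. On a ring, the attainable cumulants are exactly the interior of the moment cone generated by independent Bernoulli trials. As a consequence, every nonequilibrium steady state has a pump on the same network with the same densities, currents, entropy production and first $n$ current cumulants, for any $n$. This is optimal, because no pump reproduces all the cumulants.

---

A molecular motor sustains its current by consuming fuel at fixed chemical potentials. A synthetic machine more often runs as a stochastic pump, whose energies and barriers are cycled in time while detailed balance holds at every instant. Both kinds of device are noisy, so replacing one by the other requires control of fluctuations as well as averages.

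Raz, Subaşı and Jarzynski [1] constructed a pump with the same average densities, currents and entropy production as any given steady state. Rotskoff [2] addressed fluctuations by assigning to a pump the steady state with the same average densities and *flows*. He showed that the pump dissipates at least as much as this steady state. For weak driving, he argued that the two have nearly the same current fluctuations, so that the pump inherits the thermodynamic uncertainty relation [3,4].

Later work showed that this relation fails under strong driving: a pump with many states can be precise at arbitrarily small cost [5]. Bounds that do hold involve time-resolved flows or currents [6,7], or the response to the driving frequency [8]. In particular, some pumps have no steady state counterpart with the same current, variance and dissipation [6]. In the opposite direction, periodic driving can simulate nonequilibrium dynamics in suitable limits when auxiliary states are supplied [9,10]. These results do not identify the fluctuations available to a pump on a fixed network. To our knowledge, no general construction matches even the variance of a steady state exactly, together with the averages of Ref. [1].

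Here we solve both problems at every finite order. The answer depends on whether two packets of probability can pass each other on the network. We also show that the matching cannot be extended to all orders. Complete proofs are in the Supporting Information.

Consider a finite, connected, simple graph with $N$ vertices and $c\ge1$ independent cycles. It is either a *ring*, or it is *branched*, meaning that some vertex has at least three neighbors. The four-state model of Ref. [2] is branched. A pump hops from $x$ to a neighbor $y$ at the rate

$$W_{yx}(t)=e^{E_x(t)-B_{xy}(t)},\qquad B_{xy}=B_{yx}.\tag{1}$$

The energies and barriers are in thermal units. They are bounded, piecewise continuous and $\tau$-periodic. A steady state has constant positive rates in both directions on every edge, with no detailed balance requirement.

Let $p(t)$ be the periodic state and $q_{yx}=W_{yx}p_x$ the flow. Hats denote period averages, and $\hat j_{yx}=\hat q_{yx}-\hat q_{xy}$. The entropy production on an edge, and its value in the flow-matched steady state of Ref. [2], are

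$$\sigma_{xy}=\frac1\tau\int_0^\tau (q_{yx}-q_{xy})\ln\frac{q_{yx}}{q_{xy}}\,dt,\qquad \sigma^{\rm ss}_{xy}=\hat j_{yx}\ln\frac{\hat q_{yx}}{\hat q_{xy}}.\tag{2}$$

Their sums over edges are $\sigma$ and $\sigma^{\rm ss}$.

Fix a spanning tree, and let $J(t)\in\mathbb Z^c$ count the net hops across the remaining edges. Every current with time-independent increments is a linear function of $J$, up to a bounded term. Define

$$\psi(\lambda)=\lim_{t\to\infty}\frac1t\ln\langle e^{\lambda\cdot J(t)}\rangle,\qquad \kappa_k=\nabla^k\psi(0).\tag{3}$$

The symmetric tensor $\kappa_k$ collects all joint current cumulants of order $k$, and the rate function is the Legendre transform of $\psi$. For a fixed $n\ge2$, we call

$$\Phi=(\hat p,\ \hat q,\ \{\sigma_{xy}\},\ \kappa_2,\dots,\kappa_n)\tag{4}$$

the *profile* of the process. Throughout, $\hat p$ is normalized and $\hat j$ obeys Kirchhoff's law. Interiors are taken relative to these linear constraints.

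*Branched networks.—* Our first result shows that the excess entropy inequality of Ref. [2] is the only thermodynamic constraint on the profile.

**Theorem 1.** *On a branched graph, every $\Phi$ with*

$$\hat p>0,\quad \hat q>0,\quad \kappa_2\text{ positive definite},\quad \sigma_{xy}>\sigma^{\rm ss}_{xy}\text{ on each edge}\tag{5}$$

*is exactly the profile of a smooth pump, whose period can be any sufficiently large number. The tensors $\kappa_3,\dots,\kappa_n$ are arbitrary.*

*Conversely, every pump satisfies (5) with $\ge$ in the last condition, and $\sigma>\sigma^{\rm ss}$ whenever $\hat j\ne0$.*

Thus, for $\hat j\neq0$, positive densities and flows can be combined with $\sigma,\kappa_2,\dots,\kappa_n$ if and only if $\kappa_2$ is positive definite and $\sigma>\sigma^{\rm ss}$.

Pumps that share one flow-matched steady state therefore realize every covariance matrix, and they do so with arbitrarily small excess entropy production. Some restriction such as the weak driving of Ref. [2] is indispensable. Without it, no uncertainty relation can be built from the other entries of the profile, even on a network with four states.

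The construction concentrates the probability in a packet and carries it around the cycles of the network. This produces the required flows without current noise, at the cost $\sigma^{\rm ss}$. Occasionally the packet is split in two, and one part makes $m$ turns while the other is parked out of the way. Such an event costs $O(m)$ in flow and entropy, but it contributes $O(m^k)$ to the $k$th cumulant. Rare events of this kind adjust the cumulants at negligible cost. A fixed point argument then turns these limiting protocols into an exact solution with finite energies and barriers.

*Rings.—* On a ring there is nowhere to park, and a hierarchy of constraints appears. Let $b_k(\theta)$ be the $k$th cumulant of a Bernoulli variable with mean $\theta$, so that $b_1=\theta$ and $b_{k+1}=\theta(1-\theta)b_k'$. For $k\ge2$, the polynomial $P_k=b_k/[\theta(1-\theta)]$ has degree exactly $k-2$. Define the closed convex cone

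$$\mathcal M_n=\Big\{\Big(\int P_k\,d\nu\Big)_{k=2}^n:\ \nu\text{ a finite positive measure on }[0,1]\Big\}.\tag{6}$$

It is a linear image of the Hausdorff moment cone, so membership is decided by Hankel matrices [11].

**Theorem 2.** *Consider a ring with $N\ge3$ states.*

*(a) For any bounded, piecewise continuous rates, any initial distribution and any time $t$, the cumulants of $J(t)$ of orders $2,\dots,n$ lie in $\mathcal M_n$.*

*(b) Let $\hat p>0$, $\hat j\in\mathbb R$ and $\sigma_{xy}>0$ be arbitrary. A pump with these averages and with cumulants $\kappa_2,\dots,\kappa_n$ exists if and only if $(\kappa_2,\dots,\kappa_n)$ lies in the interior of $\mathcal M_n$. It can be chosen smooth, with any sufficiently large period. The cumulants of every steady state also lie in this interior.*

For example, with $u=1-2\theta$ we have $P_2=1$, $P_3=u$ and $P_4=(3u^2-1)/2$. The complete set of constraints through fourth order is therefore

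$$\kappa_2>0,\qquad \kappa_4<\kappa_2,\qquad 3\kappa_3^2<\kappa_2(\kappa_2+2\kappa_4).\tag{7}$$

A violation of (7) rules out a Markov ring, whatever the periodic driving.

Part (a) reflects the classical total positivity of birth–death processes [12] and its connection with real zeros [13]. We give a short direct proof. The same Bernoulli structure governs charge transfer by noninteracting fermions [14], and part (b) shows that a single pumped classical particle fills the whole interior of the resulting cone. In particular, $\kappa_4/\kappa_2$ takes every value in $(-1/2,1)$. For stationary rings, Ptaszyński [15] inferred numerically the narrower range $[-(1+\sqrt5)/10,\,1]$.

*Exact matching.—* We can now compare the two kinds of machine on any graph.

**Theorem 3.** *Take a steady state with $\hat j\ne0$ and generating function $\psi^{\rm ss}$.*

*(a) For any $n\ge 2$, $\ell>0$ and $\epsilon>0$, there is a smooth pump on the same graph with exactly the same $\hat p,\hat j,\sigma,\kappa_2,\dots,\kappa_n$, and with*

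$$|\psi(\lambda)-\psi^{\rm ss}(\lambda)|\le\epsilon\quad\text{for all real }\lambda\text{ with }|\lambda|\le\ell.\tag{8}$$

*If no edge current vanishes, the entropy production can be matched edge by edge. On a branched graph one can instead match all the flows $\hat q$, with $\sigma^{\rm ss}<\sigma\le\sigma^{\rm ss}+\epsilon$.*

*(b) Every pump satisfies*

$$\lim_{s\to\infty}\frac{\psi(s\lambda)}{\psi(-s\lambda)}=1\qquad(\lambda\ne0).\tag{9}$$

*No pump has the same rate function as the steady state, or the same cumulants at all orders.*

Part (a) extends the exact equivalence of Ref. [1] from averages to fluctuations. It also turns the approximate correspondence of Ref. [2] into an exact one at any prescribed order, arbitrarily far from equilibrium. Part (b) marks the limit of any such correspondence. Extreme currents are generated faster than the protocol changes, so they experience only the instantaneous detailed balance. A steady state, by contrast, keeps its bias in the far tails.

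Our protocols generally use long periods and large amplitudes, and we do not estimate how large these must be. Two problems remain open: the attainable set when the amplitudes are bounded, and the attainable set on a ring when the flows are also prescribed.

## Supporting Information

### Continuity and Concatenation

Let $U_\lambda(t)$ be the propagator of the tilted generator, in which a hop with increment $\Delta J$ has the extra weight $e^{\lambda\cdot\Delta J}$. For real $\lambda$, $e^{\tau\psi(\lambda)}$ is the spectral radius of $U_\lambda(\tau)$. For a pump or a steady state this matrix is positive, so $\psi$ is real analytic on $\mathbb R^c$. It also extends holomorphically to a complex neighborhood of $0$.

Write $g_{xy}=e^{-B_{xy}}$. An *extended pump* may have closed edges, $g_{xy}(t)=0$. We require that its periodic state be strictly positive, and that $U_0(\tau)$ have $1$ as a simple eigenvalue with no other eigenvalue on the unit circle.

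**Lemma 1.** *Suppose uniformly bounded protocols $(g,E)$ with a common period converge in $L^1$ to an extended pump. Then their profiles converge, and $\psi$ converges uniformly on bounded real sets.*

*Proof.* By Grönwall's inequality, the propagators converge uniformly for $t\in[0,\tau]$ and bounded complex $\lambda$. Hence the spectral radius converges. Since the eigenvalue $1$ is simple and dominant, the periodic state converges uniformly, and so does $\psi$ on a complex neighborhood of $0$. Cauchy's formula gives convergence of the cumulants. The flows and the integrand of $\sigma_{xy}$,

$$g_{xy}\,(e^{E_x}p_x-e^{E_y}p_y)\,(E_x-E_y+\ln p_x-\ln p_y),\tag{S1}$$

are Lipschitz in $(g,E,p)$ on bounded sets where $p$ is bounded below. Their averages therefore converge. ∎

In particular, replacing $g$ by $g+\epsilon$ approximates any extended pump by pumps.

A *readout* is a fixed linear function of the profile, such as $\Phi$ itself or $(\hat p,\hat j,\sigma,\kappa_2,\dots,\kappa_n)$. Let $\mathcal K$ be the closed convex hull of the readouts of all pumps. The next lemma adapts the familiar idea from control theory of taking convex combinations by switching.

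**Lemma 2.** *Let $Y$ be an interior point of $\mathcal K$. There are pumps $W^1,\dots,W^M$ and a number $r>0$ with the following property. Let $0<\eta\le1$, let $W^0$ be any pump, with readout $Y_0$, and suppose*

$$|Y^*-(1-\eta)Y_0-\eta Y|\le\eta r/2.\tag{S2}$$

*Then for every sufficiently large $T$, some smooth pump of period $T$ has readout exactly $Y^*$. On any given bounded real set, its generating function is*

$$\psi=(1-\eta)\psi_0+\eta\sum_{a\ge1}w_a\psi_a+o(1)\qquad(T\to\infty),\tag{S3}$$

*where $w$ is a probability vector that may depend on $T$.*

Taking $\eta=1$ and $Y^*=Y$ shows that every interior point of $\mathcal K$ is attained.

*Proof.* A convex set and its closure have the same interior. So $Y$ is the barycenter of a small simplex whose vertices are finite convex combinations of readouts $Y_1,\dots,Y_M$ of pumps. On a small closed ball $D$ of radius $r$ about $Y$, barycentric coordinates give continuous probability weights $w_a(Y')$, bounded away from zero, with $\sum_aw_a(Y')Y_a=Y'$.

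Form a pump of period $T$ by running $W^0,W^1,\dots,W^M$ in succession for the times

$$t_0=(1-\eta)T,\qquad t_a=\eta\,w_a(Y')\,T.$$

Omit $W^0$ if $\eta=1$. We claim that its profile is $\sum_a(t_a/T)\Phi_a+O(1/T)$, uniformly in $Y'\in D$.

All the rates lie between fixed positive constants, so $p(t)$ has a positive lower bound independent of $T$. Within block $a$, it approaches the periodic state of $W^a$ exponentially fast. Together with (S1), this proves the claim for the densities, flows and entropy production.

For the cumulants, take $\lambda$ in a small complex polydisc. The spectral gap gives

$$U^a_\lambda(t)=e^{t\psi_a(\lambda)}\big[R_a(t,\lambda)L_a(\lambda)^{\mathsf T}+O(e^{-\gamma t})\big],\qquad\gamma>0,\tag{S4}$$

with $R_a$ periodic in $t$. At $\lambda=0$, $R_a$ is a probability vector and $L_a=(1,\dots,1)^{\mathsf T}$. Shrinking the polydisc makes all the overlaps $L_b^{\mathsf T}R_a$ uniformly close to $1$.

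The product of the block propagators, divided by $e^{\sum_at_a\psi_a}$, is then exponentially close to a bounded rank-one matrix whose trace is within $1/2$ of $1$. For large $T$ it has a simple dominant eigenvalue $\zeta(\lambda)$ with $|\zeta-1|<3/4$. Thus

$$\psi=\sum_a(t_a/T)\,\psi_a+T^{-1}\ln\zeta,$$

and Cauchy's estimates prove the claim.

For real $\lambda$ in a bounded set, the Perron–Frobenius theorem places $U^a_\lambda(t)\mathbf 1$ between constant multiples of $e^{t\psi_a}\mathbf 1$. Multiplying these bounds gives (S3).

Now fix a large $T$. The protocols indexed by $Y'\in D$ form a continuous, uniformly bounded family in $L^1$. By Lemma 1 and compactness, convolving $E$ and $B$ with a sufficiently narrow periodic mollifier changes the readout and $\psi$ uniformly little. The readout $f(Y')$ of the smoothed pump is continuous and satisfies

$$|f(Y')-(1-\eta)Y_0-\eta Y'|\le\eta r/2.$$

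By (S2), the map $Y'\mapsto Y'+[Y^*-f(Y')]/\eta$ sends $D$ into itself. Brouwer's theorem gives a fixed point, at which $f(Y')=Y^*$. ∎

### Packet Routines

Our building blocks are two-state relaxations of the kind used in Refs. [9,16]. As in Ref. [1], we prescribe the evolution and read off the rates. That extra traffic can make a given evolution nearly free of dissipation is also known [17].

A *move* changes a probability vector $\pi$ by transferring a mass $\mu>0$ from $x$ to a neighbor $y$. Either $y$ must be empty before the move, or $x$ must be empty after it. Each move carries a free parameter $\alpha>0$. A *routine* is a finite sequence of moves that starts and ends with all the mass on one vertex $o$.

A routine acts on an *ideal particle* started at $o$. If the particle is on $\{x,y\}$ during a move, it is redistributed over this pair in proportion to the final masses. Otherwise it stays where it is. Let $K_k$ be the cumulants of its current $J$ over the routine. Define the totals $Q$ and $\Sigma$ by adding, for each move,

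$$\mu(1+\alpha)\ \text{to }Q_{yx},\qquad \mu\alpha\ \text{to }Q_{xy},\qquad \mu\ln(1+1/\alpha)\ \text{to }\Sigma_{xy}.\tag{S5}$$

**Lemma 3.** *For any routine, any $\hat p>0$ and any $s>0$, the point $(\hat p,sQ,s\Sigma,sK_2,\dots,sK_n)$ is a limit of profiles of pumps.*

*Proof.* First suppose the routine ends with a tour that carries the whole mass through every vertex. Give each move a duration $d$, during which $\pi(t)$ changes linearly and only its own edge is open. During the tour, insert a pause at each vertex with all edges closed. Let $\tau$ be the total duration, and set

$$p_x(t)=(1-N\delta)\pi_x(t)+\delta,\qquad 0<\delta<1/N.$$

During a move from $x$ to $y$, choose

$$W_{yx}=-(1+\alpha)\frac{\dot p_x}{p_x},\qquad W_{xy}=\alpha\frac{\dot p_y}{p_y}.\tag{S6}$$

These rates are positive and bounded. They have the form (1), because only one edge is open. Since $\dot p_y=-\dot p_x$, the vector $p(t)$ is a positive periodic solution of the master equation. Its flows and entropy production per period are exactly $(1-N\delta)Q$ and $(1-N\delta)\Sigma$.

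The two columns of the $2\times2$ transition matrix of a move differ, entry by entry, by

$$e^{-\int(W_{yx}+W_{xy})dt}=\Big(\frac{p_x^{\rm end}}{p_x^{\rm start}}\Big)^{1+\alpha}\Big(\frac{p_y^{\rm start}}{p_y^{\rm end}}\Big)^{\alpha}.\tag{S7}$$

Both ratios are at most $1$, and by the definition of a move at least one tends to $0$ with $\delta$. The matrix maps $p^{\rm start}$ to $p^{\rm end}$, so both columns tend to the normalized final masses. With one edge open, the current in a move is determined by its endpoints. Hence $U_\lambda(\tau)$ converges to the tilted transition matrix of the ideal particle, uniformly for bounded complex $\lambda$.

An ideal particle started anywhere enters the support of $\pi$ at the first move involving its vertex, and never leaves it. Because of the tour, it ends at $o$. The limiting matrix thus has only one nonzero row, and its only nonzero eigenvalue is $\langle e^{\lambda\cdot J}\rangle$. For small $\delta$ we therefore have an extended pump, and $\tau\kappa_k\to K_k$ as $\delta\to0$.

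Next let $d\to0$ at fixed $\tau$, with the pause at $x$ tending to $\tau\hat p_x$. This gives the assertion with $s=1/\tau$.

For a general routine, repeat it $M$ times, append a fixed tour, and take $\tau=M/s$. The repetitions contribute independent currents, so their cumulants add. The contribution of the tour to the flows and entropy production is $O(1/M)$. Now let $M\to\infty$. ∎

Let $\mathcal C$ be the closed convex cone generated by the vectors $(Q,\Sigma,K_2,\dots,K_n)$ of all routines. By Lemma 3, the closed convex hull of the profiles contains $\{\hat p\}\times\mathcal C$ for every $\hat p>0$. We use three kinds of routine.

*Shuttles* carry the whole mass across one edge and back. They give

$$Q_{xy}=Q_{yx}=1+2\alpha,\qquad \Sigma_{xy}=2\ln(1+1/\alpha),\qquad K_k=0\quad(k\ge2).$$

Rescaling and letting $\alpha\to\infty$ shows that $\mathcal C$ contains the ray of pure symmetric flow on each edge. Letting $\alpha\to0$ gives the ray of pure entropy production on each edge.

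*Circuits* carry the whole mass once around a directed cycle, and also have $K_k=0$ for $k\ge2$. Given $\hat q>0$, write $\hat j$ as a positive combination of directed cycles that follow its sign on every edge. On an edge with $\hat j_{yx}>0$, take $\alpha=\hat q_{xy}/\hat j_{yx}$. By (S5), the same combination of circuits has flows $\hat q_{yx},\hat q_{xy}$ and entropy production $\sigma^{\rm ss}_{xy}$ on that edge. Adding the shuttle rays handles the edges without current and any excess. Therefore

$$(\hat q,\{\sigma_{xy}\},0,\dots,0)\in\mathcal C\quad\text{whenever all }\sigma_{xy}\ge\sigma_{xy}^{\rm ss}.\tag{S8}$$

*Coin tosses* split the mass into a runner of mass $\theta\in(0,1)$ and a spectator of mass $1-\theta$. The two packets are then moved only onto empty vertices, until they merge at $o$. The ideal particle joins the runner with probability $\theta$ and stays with its packet until the merger.

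### Branched Networks

We now prove Theorem 1, starting with two facts about branched graphs.

First, two labeled packets can be brought from any pair of distinct vertices to any other pair, an elementary case of pebble motion [18]. Ignoring labels, a packet can be moved to any empty vertex along a simple path. If the other packet blocks the path, advance that one to the destination and move the first into its place. Labels can be exchanged at a vertex $h$ with neighbors $x,y,z$, through the moves $x\to h\to z$, then $y\to h\to x$, then $z\to h\to y$.

Second, every $v\in\mathbb Z^c$ is an integer combination of the current vectors of simple cycles that miss at least one vertex. Indeed, the fundamental cycles generate $\mathbb Z^c$. If one of them visits every vertex, an extra edge splits it into two shorter cycles.

Write $v=\sum_an_av_a$ in this way, and let $m$ be a positive integer. Build a coin toss with $\alpha=1$ as follows. For each $a$, park the spectator off cycle $a$ and place the runner on it. Then send the runner around it $mn_a$ times, backwards if $n_a<0$. Finally merge the packets at $o$.

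The repositioning moves do not depend on $m$. Hence $J=u_0+\xi(mv+u_1)$, where $u_0,u_1$ are fixed vectors and $\xi$ is Bernoulli with mean $\theta$. It follows that

$$Q,\Sigma=O(m),\qquad K_k=b_k(\theta)\,(mv+u_1)^{\otimes k}\quad(k\ge2).\tag{S9}$$

Let $V_k$ be the linear space of vectors whose only nonzero component is $K_k$. We argue by downward induction from $k=n$. Suppose $V_l\subset\mathcal C$ for $k<l\le n$. We may then cancel the components of order above $k$ in (S9) without leaving $\mathcal C$. Dividing by $m^k$ and letting $m\to\infty$ shows that $\mathcal C$ contains the element $b_k(\theta)v^{\otimes k}$ of $V_k$.

For $k\ge3$, the nonzero polynomial $b_{k-1}$ vanishes at $0$ and $1$. So $b_k=\theta(1-\theta)b_{k-1}'$ takes both signs on $(0,1)$. The tensors $v^{\otimes k}$ with $v\in\mathbb Z^c$ span all symmetric tensors, and therefore $V_k\subset\mathcal C$. At $k=2$ we obtain the matrices $vv^{\mathsf T}$, whose closed conic hull is the positive semidefinite cone.

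Combined with (S8), this places the open set (5) inside the closed convex hull of the profiles. Lemma 2 shows that each of its points is attained.

For the converse, $\hat p$ and $\hat q$ are positive because all rates are positive. To treat $\kappa_2$, condition on the positions at the multiples of $\tau$. The increments of $v\cdot J$ over different periods are then independent. For real $v\ne0$, each has a positive conditional variance, since an extra turn around a suitable cycle has positive probability. There are finitely many pairs of endpoints, so the law of total variance gives $v^{\mathsf T}\kappa_2v>0$. This argument applies to steady states too.

The inequality $\sigma_{xy}\ge\sigma^{\rm ss}_{xy}$ is the log-sum inequality, as in Ref. [2]. Equality forces $q_{yx}/q_{xy}$ to be constant almost everywhere in time. If it holds on every edge, then at almost every time

$$\ln(\hat q_{yx}/\hat q_{xy})=(E_x+\ln p_x)-(E_y+\ln p_y).$$

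Kirchhoff's law then gives $\sigma^{\rm ss}=0$, and hence $\hat j=0$. ∎

### Real Zeros on a Ring

*Proof of Theorem 2(a).* Lift the particle to $X_t\in\mathbb Z$, with $X_0\in\{0,\dots,N-1\}$, so that $J=\lfloor X_t/N\rfloor$. By the product formula, the tilted propagator is a limit of finite products of elementary steps, uniformly for bounded complex $\lambda$. In an elementary step, a particle on one specified residue class modulo $N$ hops in one specified direction with probability $a\in[0,1)$. We first treat such a finite product.

Fix $z=|z|e^{i\phi}$ with $0<\phi<\pi$. Let $u(x)$ be the expectation of $z^{\lfloor X_{\rm final}/N\rfloor}$ for a particle started at $x\in\mathbb Z$, so that $u(x+N)=zu(x)$. We claim that $u$ never vanishes and has an argument $\varphi$ satisfying

$$\varphi(x)\le\varphi(x+1),\qquad\varphi(x+N)=\varphi(x)+\phi.\tag{S10}$$

With no steps, take $\varphi(x)=\phi\lfloor x/N\rfloor$. Prepending a step replaces $u(x)$ by $(1-a)u(x)+au(x\pm1)$ on one residue class and leaves the neighboring values unchanged. By (S10), the two arguments differ by at most $\phi<\pi$. The new value is therefore nonzero, and its argument lies between them. This proves the claim by induction.

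The numbers $u(0),\dots,u(N-1)$ lie in a sector of opening less than $\pi$. Their average $Z(z)=\langle z^J\rangle$ over the initial distribution is thus nonzero. The Laurent polynomial $Z$ has nonnegative coefficients, so it has no zeros in the lower half-plane or on the positive axis either. Consequently

$$Z(z)=z^{d}\prod_l(1-\theta_l+\theta_lz),\qquad d\in\mathbb Z,\quad 0<\theta_l<1.\tag{S11}$$

For every $k\ge2$, the $k$th cumulant of $J$ is then $\int P_k\,d\nu$, where $\nu=\sum_l\theta_l(1-\theta_l)\delta_{\theta_l}$. The mass of $\nu$ is the variance of $J$, which converges in the continuous-time limit. Weak compactness gives a single measure $\nu_t$ that represents all cumulants of $J(t)$ of order at least two. ∎

*Proof of Theorem 2(b), necessity.* Consider a pump or a steady state. By (S4), the cumulants of $J(t)$ divided by $t$ tend to $\kappa_k$. A weak limit point $\nu$ of $\nu_t/t$ therefore satisfies $\kappa_k=\int P_k\,d\nu$ for all $k\ge2$.

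Suppose $(\kappa_2,\dots,\kappa_n)$ lies on the boundary of $\mathcal M_n$. A supporting hyperplane gives a nonzero polynomial that is nonnegative on $[0,1]$ and has zero integral against $\nu$. Hence $\nu$ has finite support. Comparing Taylor series and using analyticity, we obtain for all real $\lambda$

$$\psi(\lambda)=\hat j\lambda+\int\frac{\ln(1-\theta+\theta e^\lambda)-\theta\lambda}{\theta(1-\theta)}\,d\nu(\theta).\tag{S12}$$

The integrand is understood as $e^{\lambda}-1-\lambda$ at $\theta=0$, and as $e^{-\lambda}-1+\lambda$ at $\theta=1$. As $\lambda\to+\infty$, this finite sum is either $O(\lambda)$ or asymptotic to a positive multiple of $e^\lambda$.

On the other hand, a diagonal similarity spreads the counting field evenly over the $N$ edges. Every column sum of the tilted generator then lies between $C_1e^{\lambda/N}-C_2$ and $C_3e^{\lambda/N}$ for $\lambda\ge0$, with positive constants. The same bounds hold for $\psi$. This is a contradiction, so the cumulants lie in the interior.

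*Sufficiency.* Use the readout $(\hat p,\hat j,\{\sigma_{xy}\},\kappa_2,\dots,\kappa_n)$, which ignores the symmetric part of the flows. We can now let $\alpha\to\infty$ in any routine, which removes its entropy production.

Circuits in the two directions supply every mean current. Shuttles supply every nonnegative $\sigma_{xy}$. For a coin toss, leave the spectator at $o$ and send the runner once around the ring, merging it from the other side. Then $J=\xi$ and $K_k=b_k(\theta)$. The closed conic hull of these cumulant vectors is $\mathcal M_n$.

Thus $\mathcal K$ contains every point with $\hat p>0$, $\hat j\in\mathbb R$, $\sigma_{xy}\ge0$ and cumulants in $\mathcal M_n$. Lemma 2 completes the proof. ∎

### Steady State Targets

*Proof of Theorem 3(a).* We first approximate the steady state by fast switching. Suppose the graph has $m$ edges. Divide a period $h$ into $m$ equal parts, and in each part open a single edge with $m$ times its steady state rates. This protocol has the form (1) with closed edges, and

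$$U_\lambda(h)=1+hW^{\rm ss}_\lambda+O(h^2)$$

uniformly for bounded complex $\lambda$. Here $W^{\rm ss}_\lambda$ is the tilted steady state generator.

Apply eigenvalue perturbation theory to $[U_\lambda(h)-1]/h$. For small $h$ the protocol is an extended pump, and its periodic state tends uniformly to the stationary distribution as $h\to0$. Its generating function tends to $\psi^{\rm ss}$, both on bounded real sets and on a complex neighborhood of $0$. Its whole profile therefore converges to that of the steady state. By Lemma 1, genuine pumps $W^0$ approximate the steady state arbitrarily well in the same sense.

Take the readout $(\hat p,\hat j,\sigma,\kappa_2,\dots,\kappa_n)$, and let $Y^{\rm ss}$ be its steady state value. This point is interior to $\mathcal K$. On a ring, that follows from Theorem 2. On a branched graph it follows from Theorem 1, because adding symmetric flow makes $\sigma^{\rm ss}_{xy}$ as small as desired at fixed $\hat j$.

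Apply Lemma 2 with $Y=Y^*=Y^{\rm ss}$. Choose $\eta$ so small that

$$\eta\,|\psi_a-\psi^{\rm ss}|\le\epsilon/3\quad\text{for }|\lambda|\le\ell,\ a=1,\dots,M.$$

Then choose $W^0$ with $|Y_0-Y^{\rm ss}|\le\eta r/2$ and $|\psi_0-\psi^{\rm ss}|\le\epsilon/3$ on the same set. For large $T$, the resulting pump has readout $Y^{\rm ss}$, and (S3) gives (8).

If no edge current vanishes, the steady state has $\sigma_{xy}>0$ on every edge. The same proof then works with $\{\sigma_{xy}\}$ in place of $\sigma$.

To match the flows on a branched graph, use the readout $(\hat p,\hat q,\sigma,\kappa_2,\dots,\kappa_n)$. Let $Y$ be $Y^{\rm ss}$ with $\sigma$ increased by $1$, which is interior by Theorem 1. Repeat the argument with $Y^*=(1-\eta)Y^{\rm ss}+\eta Y$ and $\eta\le\epsilon$. ∎

*Proof of Theorem 3(b).* Fix $\lambda\ne0$ and $\epsilon>0$. Divide the period into finitely many intervals of lengths $\tau_a$, on each of which the rates are within a factor $e^{\pm\epsilon}$ of constant rates of the form (1). Let $H_a(s)$ be the off-diagonal part of the corresponding generator tilted by $s\lambda$. Let $\rho_a(s)$ be its Perron root, and put $\bar\rho(s)=\sum_a\tau_a\rho_a(s)/\tau$.

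Detailed balance makes $H_a(-s)^{\mathsf T}$ diagonally similar to $H_a(s)$, so $\bar\rho$ is even. Some directed cycle has a positive total counting field. A Perron root is at least the geometric mean of the entries along any cycle, so

$$\bar\rho(s)\ge C_0e^{\chi|s|}\quad\text{with }C_0,\chi>0.\tag{S13}$$

If $\Gamma$ bounds the escape rates, then entrywise, with time-ordered products,

$$e^{-\Gamma\tau}\prod_a e^{\tau_ae^{-\epsilon}H_a(s)}\le U_{s\lambda}(\tau)\le\prod_ae^{\tau_ae^{\epsilon}H_a(s)}.\tag{S14}$$

The Perron vector $R$ of $H_a(s)$ obeys $(H_a)_{yx}R_x\le\rho_aR_y$. The nonzero entries of $H_a$, and $\rho_a$ itself, lie between $e^{\pm C(1+|s|)}$. Since the graph is connected, $\max R/\min R\le e^{C'(1+|s|)}$. Applying (S14) to the vector $\mathbf 1$, one factor at a time, gives

$$e^{-\epsilon}\bar\rho(s)-C_\epsilon(1+|s|)\le\psi(s\lambda)\le e^{\epsilon}\bar\rho(s)+C_\epsilon(1+|s|).\tag{S15}$$

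By (S13) and the evenness of $\bar\rho$, all limit points of $\psi(s\lambda)/\psi(-s\lambda)$ lie in $[e^{-2\epsilon},e^{2\epsilon}]$. Since $\epsilon$ is arbitrary, (9) follows.

A steady state with $\hat j\ne0$ has a nonzero vector $A$ of cycle affinities. It obeys the Gallavotti–Cohen symmetry $\psi^{\rm ss}(\lambda)=\psi^{\rm ss}(-A-\lambda)$ [19]. If $\psi=\psi^{\rm ss}$, then (9) with $\lambda=A$ would give

$$\frac{\psi^{\rm ss}(sA)}{\psi^{\rm ss}((s-1)A)}\to1.$$

Thus $\ln\psi^{\rm ss}(sA)=o(s)$ along the integers, contradicting the exponential growth in (S13) and (S15). Hence $\psi\ne\psi^{\rm ss}$.

Both functions are convex and real analytic. Their Legendre transforms therefore differ, and so do their Taylor series at the origin. ∎
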